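\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,booktabs}
\usepackage[hmargin=26mm,vmargin=27mm]{geometry}
\usepackage{hyperref}
\let\emph\relax
\DeclareTextFontCommand{\emph}{\bfseries\em}
\setlist[enumerate]{itemsep=0.1cm,label=\upshape(\alph*)}
\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\tW}{\widetilde{\mathscr{W}}}
\newcommand{\Wc}{\mathscr{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Par}{\mathrm{P}}
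\newcommand{\Seg}{\mathrm{P}^{\mathrm{seg}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\con}{\mathsf{c}}
\newcommand{\pos}{\mathsf{x}}
\newcommand{\wt}[2]{\langle #1\to #2\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\SStd}{SStd}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Cellularity of weighted KLRW algebras by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the weighted KLRW algebras of affine types $A$ and $C$, and their cyclotomic quotients, have homogeneous cellular bases over any commutative ring. This is the main theorem of Mathas and Tubbenhauer in a corrected form; for the infinite dimensional algebras their set is not linearly independent. The proof treats both types together and needs no straightening rules. It exhibits the cellular basis as a Newton interpolation basis, with coefficients that are integral because they are residues at infinity. In type $A$ we also obtain an affine cellular basis with a finite poset.
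\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{KLR algebras} of Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro} are graded diagram algebras that categorify quantum groups. Webster \cite{We1,We2} enlarged them to \emph{weighted KLRW algebras}, whose strings interact with fixed red strings and, at a distance, with each other. The main theorem of Mathas--Tubbenhauer \cite[\S5.2, \S6.3]{MT} says that in affine types $A$ and $C$ these algebras have homogeneous affine cellular bases that descend to cellular bases of the cyclotomic quotients. The hard part of such a theorem is spanning. In \cite{MT} it is approached by pulling strings and dots to the right, with a separate case analysis for each type. This paper replaces all of that by one interpolation argument.

The statement has to be corrected first. In \cite{MT} every string belonging to an affine node may carry any number of dots, and the resulting set is linearly dependent in both types; see Example~\ref{Ex:Counter}. We prove the following, over any commutative ring and for any finite set of loadings.

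\begin{enumerate}[label=\upshape(\Alph*)]
\item In both types, the weighted KLRW algebra has a homogeneous cellular basis indexed by pairs of semistandard tableaux, whose shapes are multipartitions with arbitrarily many components. The shapes with $\ell$ components give a cellular basis of the level $\ell$ cyclotomic quotient. This is Theorem~\ref{T:Main}.
\item In type $A$ there is also a homogeneous affine cellular basis with a finite poset, in which the cells carry rings of symmetric polynomials. It gives the same basis of the cyclotomic quotient. This is Theorem~\ref{T:Affine}.
\end{enumerate}

The poset in (A) is infinite. The definition of an affine cell datum in \cite{MT} allows this, so (A) proves affine cellularity as defined there, in both types. K\"onig--Xi \cite{KX} require a finite poset. We achieve this in type $A$, but not in type $C$.

The proof deforms the algebra and lets it act on modules with bases of tableaux, where the proposed basis elements are triangular. The mirror image of the construction is triangular in the opposite direction. Pairing the two by a trace computes the coefficients of an arbitrary element, and these are integral because the trace is an iterated residue at infinity. The only fact about the algebras that we need, beyond their definition, is the standard basis of permutation diagrams.

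Most of the ingredients are known. The tableaux and the cyclotomic basis in type $A$ are due to Webster \cite{We2} and, integrally, to Bowman \cite{Bo}. The dotted idempotents go back to Hu--Mathas \cite{HM}; their use in the weighted setting, and the affine red strings, are from \cite{MT}. Li \cite[\S5]{Li} constructed a cellular basis with an infinite poset for the KLR algebras of type $A$. For the related quiver Schur algebras, a stratification like the one in (B) was obtained geometrically by Maksimau--Minets \cite{MM}.

The closest earlier argument is that of Evseev--Mathas \cite{EM}, who prove cellularity of the cyclotomic KLR algebras of both types. Our deformation and contents are a case of their content systems, and our modules are weighted versions of their seminormal forms. Two opposite cellular bases that are dual under a trace appear in \cite{HM,EM}, where the duality is established after the basis theorem. Building the trace from partial traces is as in \cite{SVV}, and its weights are a form of Kerov's transition measure \cite{Ke}. What we add is to prove integrality of the trace first, to deduce spanning from it, and to reduce arbitrary loadings to the KLR case by prolonging paths.

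\subsection{Future directions}
We do not know whether the algebras of type $C^{(1)}_e$ have an affine cell datum with a finite poset. We say nothing about the subdivision theorem of \cite{MT}, which is independent of cellularity.

\section{Weighted KLRW algebras}

We recall the algebras in the language of hyperplane arrangements, and deform them at the same time.

\subsection{Quiver combinatorics}

\begin{Notation}
Fix a commutative ring $R$, integers $n\geq1$ and $\ell\geq0$, and one of the quivers
\[
A^{(1)}_e\ (e\geq1)\colon\ 0\to1\to\dots\to e\to0,\qquad\quad
C^{(1)}_e\ (e\geq2)\colon\ 0\Rightarrow1\to\dots\to e-1\Leftarrow e.
\]
Its vertices are \emph{residues}. Taking $e$ large covers the quivers $A_\Z$ and $C_{\Z_{\geq0}}$. Put $d_0=d_e=2$ in type $C$, and $d_i=1$ in all other cases. Fix \emph{red strings} with positions $\kappa_1<\dots<\kappa_\ell$ and residues $\rho_m\in\{0,\dots,e\}$.

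Let $Z=\Z[t,z_1,z_2,\dots]$, with one variable $z_m$ for each red string in use and all variables of degree $2$. Let $K$ be its field of fractions. Each edge has a polynomial $Q(u,v)$, where $u$ belongs to the tail and $v$ to the head:
\[
u-v+t\ \text{ for }\to,\qquad u-(v-t)^2\ \text{ for }0\Rightarrow1,\qquad u-(v+t)^2\ \text{ for }e\Rightarrow e-1.
\]
\end{Notation}

\subsection{Weighted KLRW diagrams}

Fix a \emph{ghost shift} $\sigma\in\R$. Consider $n$ solid strings $s$, with residues $i_s$, positions $x_s\in\R$ and dots $y_s$. The space of positions contains the following \emph{walls}, each of which has a \emph{weight}.
\[
\begin{array}{llll}
&\text{equation}&\text{present when}&\text{weight}\\ \hline
\text{solid}&x_s-x_{s'}=0&i_s=i_{s'}&(y_s-y_{s'})^{-2}\\
\text{ghost}&x_s+\sigma-x_{s'}=0&\text{there is an edge from $i_s$ to $i_{s'}$}&Q(y_s,y_{s'})\\
\text{red}&x_s-\kappa_m=0&i_s=\rho_m&y_s-z_m^{d_{\rho_m}}
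\end{array}
\]
A \emph{loading} is a configuration of solid strings that lies on no wall. A \emph{diagram} is a generic path between loadings, read from bottom to top and decorated with dots. A \emph{crossing} is a passage through a wall. The other intersections in the usual pictures satisfy all Reidemeister relations, so we ignore them. A diagram is \emph{reduced} if it has no dots and crosses no wall twice. A dot $y_s$ has degree $2d_{i_s}$, and a crossing has half the degree of its weight.

Attach to each loading the polynomial ring over $Z$ in its dots. Dots act by multiplication. A ghost or red crossing acts by its weight if the left-hand side of its equation changes from positive to negative, and by $1$ otherwise. A solid crossing acts by the Demazure operator $f\mapsto(f-f^{(s,s')})/(y_s-y_{s'})$, where $s$ is the left of the two positions. This is the \emph{polynomial module}.

\subsection{Weighted KLRW algebras}

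Let $\tW$ be the $Z$-span of the diagrams modulo the relations of \cite[\S2.1]{We1} or \cite[\S2.3]{MT}, with the weights above. These relations move a dot through a crossing, undo a double crossing, interchange independent crossings, or move a string through a triple point. We need only two of their properties:
\begin{enumerate}[label=\upshape(W\arabic*)]
\item they are identities between the operators above, which also fixes our sign conventions;
\item each takes place in a small ball around a point at which the walls have rank at most two.
\end{enumerate}
Reflecting diagrams top to bottom gives an antiinvolution $\star$.

\begin{Proposition}[{\cite[\S2.2]{We1}}]\label{P:PBW}
Fix two loadings, and choose a reduced diagram $D(w)$ for each residue preserving bijection $w$ between their strings. The $D(w)$ are a basis of the corresponding piece of $\tW$ over the polynomial ring in the dots, and the polynomial module is faithful.
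\end{Proposition}

Webster assumes that $Q$ is homogeneous in $u$ and $v$, but the standard proof does not use this. Indeed, (W1) follows from the Leibniz rule for arbitrary polynomials. Modulo diagrams with fewer crossings, the relations move dots, remove double crossings and identify the reduced diagrams for $w$, which gives spanning. The operator $D(w)$ is a nonzero rational multiple of $w$ plus multiples of bijections that need fewer crossings, which gives independence.

Fix a finite set $X$ of loadings, and let $\tW(X)$ be the span of the diagrams with both ends in $X$. The \emph{weighted KLRW algebra} is $\W(X)=R\otimes_Z\tW(X)$, where $t$ and the $z_m$ act on $R$ as zero. A loading is \emph{unsteady} if one of its strings can be taken arbitrarily far to the right along a path that crosses no wall. The diagrams passing through unsteady loadings span the \emph{unsteady ideal}, and the quotient is the \emph{cyclotomic} algebra $\Wc(X)$.

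\begin{Remark}\label{R:Normal}
We make three harmless adjustments.
\begin{enumerate}
\item The cellularity theorems of \cite{MT} have $\sigma=1$. In type $C$ the quiver is a tree, so translating all solid and red $i$-strings by a suitable constant depending on $i$ changes $\sigma$ to $0$ and preserves the arrangement. We take \emph{$\sigma=1$ in type $A$ and $\sigma=0$ in type $C$}. A loading with a string beyond $\kappa_\ell+n$ is then unsteady, because it has a gap longer than $\sigma$ to the right of $\kappa_\ell$.
\item By Proposition~\ref{P:PBW}, moving the red strings slightly does not change $\tW(X)$. Nor does it change the unsteady ideal, since by the same proposition we only need the unsteady loadings that consist of part of a loading in $X$ and some strings far to the right. So, after renumbering, we assume that the $\kappa_m$ are \emph{generic}: they are distinct, and in type $A$ they are distinct modulo $\Z$.
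\item By Proposition~\ref{P:PBW}, adding red strings to the right of $X$ changes $\tW(X)$ only by adjoining their variables $z_m$.
\end{enumerate}
\end{Remark}

\section{Homogeneous cellular bases in types $A$ and $C$}

\subsection{Positioning and tableaux}

Add generic \emph{affine red strings} $m=\ell+1,\ell+2,\dots$, each more than $2n$ to the right of $X$ and of all earlier red strings, so that every residue occurs infinitely often. They play no role in the definition of unsteady loadings. Let $\Par_L$ be the set of $L$-partitions of $n$, and put $\Par_\infty=\bigcup_L\Par_L$. We identify a multipartition with its set of \emph{nodes} $\gamma=(m,r,c)$, in component $m$, row $r$ and column $c$. A \emph{diagonal} is a set of nodes with fixed $m$ and $c-r$.

Put $a=\rho_m+c-r$ and $w=z_m+(c-r)t$. In type $A$ the \emph{residue} of $\gamma$ is $\res\gamma=a\bmod(e+1)$ and its \emph{content} is $\con(\gamma)=w$. In type $C$, reduce $a$ modulo $2e$ and put
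\[
(\res\gamma,\con(\gamma))=
\begin{cases}
(a,w^2)&\text{if }a\in\{0,e\},\\
(a,w)&\text{if }0<a<e,\\
(2e-a,-w)&\text{if }e<a<2e.
\end{cases}
\]
In both types the \emph{position} of $\gamma$ is $\pos(\gamma)=\kappa_m+\sigma(c-r)$.

\begin{Definition}
Regard the nodes of $\lambda$ as solid strings, so that $\R^\lambda$ has walls. A \emph{$\lambda$-tableau} is a point $T\in\R^\lambda$ on no wall, and its \emph{type} is the underlying loading. The \emph{depth} of $\gamma$ is $\pos(\gamma)-T(\gamma)$. Let $\cC_\lambda\subset\R^\lambda$ be the open convex cone on which the depths are positive and increase strictly along rows and down columns. The tableaux in $\cC_\lambda$ are \emph{semistandard}, and $\SStd(\lambda)$ is the set of those with type in $X$.
\end{Definition}

In type $A$ these are the inequalities of \cite{We2,Bo,MT}. In type $C$ we impose them after the translation in Remark~\ref{R:Normal}(a).

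Let $T_\lambda$ be the tableau in which the $k$th node of each component, read along the rows, has depth $k\varepsilon$, where $0<\varepsilon\ll1$. Let $\one_\lambda$ be the idempotent of its type, and write $y_\gamma$ for the dot at $T_\lambda(\gamma)$. Put $y_\lambda=1$ in type $A$. In type $C$ put
\[
y_\lambda=\prod\bigl(y_\gamma-\con(m,r+1,1)\bigr),
\]
where the product is over the $\gamma=(m,r,c)\in\lambda$ with $\res\gamma=\res(m,r+1,1)$.

\begin{Definition}
In type $A$, write $\lambda\trianglelefteq\mu$ if some residue preserving bijection $\lambda\to\mu$ weakly increases all positions. In type $C$, write $\lambda\trianglelefteq\mu$ if some bijection $\lambda\to\mu$ sends each node to a component further right, or to a weakly higher row of its own component.
\end{Definition}

The first is a partial order by genericity. The second is the usual dominance order, with the components listed from right to left. In both types $\Par_\ell$ is a lower set in $\Par_\infty$.

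\subsection{The cellular basis}

For a semistandard $\lambda$-tableau $T$, choose a reduced diagram $D_T$ that joins $T(\gamma)$ at the bottom to $T_\lambda(\gamma)$ at the top, for all $\gamma$. Define
\[
D_{ST}=D_S^\star\,y_\lambda\one_\lambda\,D_T.
\]
If $S,T\in\SStd(\lambda)$ then $D_{ST}\in\tW(X)$ by Remark~\ref{R:Normal}(c). Concretely, in $\W(X)$ a crossing with an affine red string is a dot in one direction and invisible in the other.

\begin{Definition}[\cite{GL,HM,KX}]
A \emph{homogeneous affine cellular basis} of a graded algebra with antiinvolution $\star$ is given by a poset and, for each $\lambda$ in it, a finite set with a degree function, a graded polynomial ring $B_\lambda$, and elements $C^b_{ST}$ for $S,T$ in the finite set, which are $R$-linear in $b\in B_\lambda$. We require the following.
\begin{enumerate}
\item The maps $b\mapsto C^b_{ST}$ are homogeneous of degree $\deg S+\deg T$, and they identify the algebra with a direct sum of copies of the $B_\lambda$.
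\item We have $(C^b_{ST})^\star=C^b_{TS}$.
\item For each $a$ in the algebra there are $r_{US}\in B_\lambda$, independent of $T$ and $b$, such that $aC^b_{ST}\equiv\sum_UC^{r_{US}b}_{UT}$ modulo the cells larger than $\lambda$.
\end{enumerate}
If every $B_\lambda$ is $R$, this is a \emph{homogeneous cellular basis}.
\end{Definition}

\begin{Theorem}\label{T:Main}
In types $A^{(1)}_e$ and $C^{(1)}_e$, the set $\{D_{ST}\mid\lambda\in\Par_\infty,\ S,T\in\SStd(\lambda)\}$ is a homogeneous cellular basis of $\W(X)$ with respect to $\trianglelefteq$. The elements with $\lambda\notin\Par_\ell$ are a basis of the unsteady ideal. Hence those with $\lambda\in\Par_\ell$ give a homogeneous cellular basis of $\Wc(X)$.
\end{Theorem}

The proof is in Section~\ref{S:Proof}. As in \cite{MT}, the corresponding results for the KLR algebras follow by taking the strings of $X$ far apart and to the left of the red strings.

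\begin{Example}\label{Ex:Counter}
The set proposed in \cite[\S5.2, \S6.3]{MT} consists of elements $D^{\mathbf a}_{ST}=D_S^\star y^{\mathbf a}y_\lambda\one_\lambda D_T$, where $\lambda$ runs through a finite poset and the exponents $\mathbf a$ are arbitrary on affine nodes. It is not a basis. In the notation of that paper, take $\ell=0$, $n=2$ and $e\geq2$, in either type. The poset contains
\[
\lambda=(2|\emptyset|\emptyset|\cdots)\qquad\text{and}\qquad\mu=(1|\emptyset|1|\emptyset|\cdots).
\]
Each has one node of residue $0$ and one of residue $1$, and all nodes are affine. So the set contains $y^{\mathbf a}y_\lambda\one_\lambda$ for every $\mathbf a\in\Z_{\geq0}^2$, where $y_\lambda=1$ in type $A$ and $y_\lambda=y_2$ in type $C$. Let $S$ be the $\mu$-tableau of type $\lambda$. The only crossing in $D_S$ is between the ghost $0$-string and the solid $1$-string. Hence the set also contains
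\[
D_{SS}^{(0,1)}=\pm y_2\bigl(y_1-y_2^{d_0}\bigr)\one_\lambda,
\]
which is the difference of two of the previous elements.
\end{Example}

\section{Proof of cellularity}\label{S:Proof}

\begin{Remark}
Suppose that $n=1$ in type $A$, that $X$ is one loading to the left of the red strings, and that we ignore red strings of other residues. Then $\tW(X)=Z[y]$, and the $D_{ST}$ are the Newton polynomials $\prod_{j<m}(y-z_j)$. A polynomial $a$ is expanded in them by evaluating it at $z_1,z_2,\dots$ in turn. The $m$th coefficient is the sum of the residues of $a(u)/\prod_{j\leq m}(u-z_j)$, and it lies in $Z$ because it can be read off at infinity. The general proof follows this pattern, with modules $V_\lambda$ as the evaluation points.
\end{Remark}

\begin{Notation}
Until Section~\ref{SS:End} we keep only the first $L$ red strings, and all multipartitions have $L$ components. The only property of the $\kappa_m$ that we use is genericity. For a wall $H\subset\R^\lambda$, let $w_H$ be its weight evaluated at the contents.
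\end{Notation}

\subsection{Seminormal modules}

\begin{Lemma}\label{L:Contents}
Nodes of equal residue have equal contents only if they lie on the same diagonal. For a node $\delta$ and a residue $i$, the product of the weights of the ghost walls between $\delta$ and an $i$-string with dot $u$ is $\pm\prod(u-\con(D))$, where $D$ runs through the diagonals of residue $i$ adjacent to that of $\delta$.
\end{Lemma}

\begin{proof}
The first claim is clear. Across a simply laced edge, the contents of adjacent diagonals satisfy $Q=0$ by definition. In type $C$, if $\delta$ has content $w^2$, then the weight is $w^2-(u-t)^2$ or $w^2-(u+t)^2$. Its roots are $w+t$ and $-(w-t)$, respectively $w-t$ and $-(w+t)$, and these are the two adjacent contents. The same equations cover the case $i\in\{0,e\}$, where the weight is linear in $u$.
\end{proof}

Thus every inequality defining $\cC_\lambda$ describes a side of a ghost or red wall of weight zero. Conversely, a wall of weight $0$ or $\infty$ says that two nodes on equal or adjacent diagonals have the same depth, or that a node has depth zero. Of two such nodes, one is weakly north-west of the other, so no such wall meets $\cC_\lambda$.

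Let $V_\lambda$ be the $K$-vector space with basis $v_T$, for $T$ semistandard of shape $\lambda$ and of any type. A \emph{lift} of a diagram is a path in $\R^\lambda$ that follows its strings, except that at a solid crossing the two nodes may either cross or \emph{bounce}, that is, exchange strings. The weight of a lift is the product of the factors prescribed by the polynomial module, evaluated at the contents. So a dot gives a content, a ghost or red crossing gives $w_H$ or $1$, and crossing and bouncing give the two terms $\pm(\con(\gamma)-\con(\delta))^{-1}$ of the Demazure operator.

Let a diagram $D$ act on $V_\lambda$ as follows. The coefficient $D[S,T]$ of $v_S$ in $Dv_T$ is the sum of the weights of the lifts from $T$ to $S$ that stay inside $\cC_\lambda$.

\begin{Lemma}\label{L:Module}
This makes $V_\lambda$ a $\tW$-module.
\end{Lemma}

\begin{proof}
Consider a defining relation, and semistandard tableaux $T$ at its bottom and $S$ at its top. By (W2), all lifts starting at $T$ stay near a point $P$ in the closure of $\cC_\lambda$ at which the walls have rank at most two. No wall through $P$ has infinite weight. Otherwise two nodes on one diagonal would have equal depth at $P$, so the depth would be constant on a $2\times2$ square, and the walls of that square have rank three.

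Therefore the identity (W1) can be evaluated at the contents. It says that the relation holds when we sum over all lifts from $T$ to $S$. A lift that leaves $\cC_\lambda$ crosses a ghost or red wall of weight zero in both directions, so it contributes nothing.
\end{proof}

\subsection{Triangularity}

The \emph{length} $|T|$ of a semistandard tableau is the number of walls that separate it from $T_\lambda$. We will repeatedly use the following observation.
\begin{equation}\label{E:Length}
\text{A lift of a diagram with $k$ crossings crosses at most $k$ walls, and fewer if it bounces.}
\end{equation}
Let $\wt{T}{S}$ be the weight of a path from $T$ to $S$ that crosses each separating wall once and does nothing else. It is nonzero, and a wall that is crossed once in each direction contributes $\pm w_H$ in total. Let $y_\lambda(\con)\neq0$ be the value of $y_\lambda$ at $y_\gamma=\con(\gamma)$.

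\begin{Lemma}\label{L:Tri}
The element $y_\lambda\one_\lambda$ annihilates $V_\mu$ unless $\mu\trianglerighteq\lambda$. On $V_\lambda$ it is $y_\lambda(\con)$ times the projection onto $v_{T_\lambda}$. Consequently, $D_{ST}$ acts on $V_\lambda$ as a rank one matrix $\xi_S\otimes\eta_T$, with $\xi_S$ depending only on $S$ and $\eta_T$ only on $T$. Moreover,
\[
D_{ST}[S,T]=y_\lambda(\con)\,\wt{T}{T_\lambda}\wt{T_\lambda}{S}\neq0,
\]
and every other nonzero entry $D_{ST}[U,V]$ has $|U|+|V|<|S|+|T|$.
\end{Lemma}

\begin{proof}
Let $U$ be a semistandard $\mu$-tableau with $y_\lambda\one_\lambda v_U\neq0$. Matching the nodes that sit on the same string gives a residue preserving bijection $f\colon\lambda\to\mu$.

In type $A$, depths are positive and $\varepsilon$ is small, so $\pos(f\gamma)\geq\pos(\gamma)$ for all $\gamma$. Hence $\mu\trianglerighteq\lambda$. If $\mu=\lambda$ then equality holds throughout, so $f$ preserves diagonals. Both tableaux decrease down each diagonal, so $U=T_\lambda$.

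In type $C$, reading the strings from right to left builds $\mu$ one node at a time. Let $\gamma=(m,r,c)\in\lambda$. As depths are positive, $f\gamma$ is not in a component to the left of $m$. By induction, the earlier nodes of $\mu$ in component $m$ lie in its first $r$ rows. So if $f\gamma$ is in component $m$, it lies in these rows or equals $(m,r+1,1)$, and $y_\lambda$ rules out the latter. Hence $\mu\trianglerighteq\lambda$. If $\mu=\lambda$ then $f$ preserves rows, so $U=T_\lambda$.

The remaining claims follow by applying \eqref{E:Length} to $D_S^\star$ and $D_T$.
\end{proof}

In particular, the $D_{ST}$ of shape $\lambda$ act on $V_\lambda$ as $K$-linearly independent matrices.

\subsection{An integral trace}

Call a loading \emph{spread} if its strings are more than $1$ apart and lie to the left of all the points $\pm\kappa_m$. Number its strings from right to left. The chamber of such a loading depends only on its residue sequence $\bi$, and the semistandard tableaux of this type are the ordinary standard tableaux with residue sequence $\bi$.

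By Proposition~\ref{P:PBW}, the diagrams between spread loadings are generated by idempotents $\one_\bi$, dots $y_k$, and diagrams $\psi_k$ that exchange strings $k$ and $k+1$. Let $\cA_n$ be the $Z$-algebra of matrices by which they act on the standard tableaux of all shapes. These matrices do not depend on $\sigma\in\{0,\pm1\}$ or on the $\kappa_m$.

For a multipartition $\nu$ and a residue $i$, let $F_{\nu,i}(u)$ be the product of the weights of all walls between an extra $i$-string with dot $u$ on the one hand, and the red strings and nodes of $\nu$ on the other. Then
\begin{equation}\label{E:F}
F_{\nu,i}(u)=\pm\prod_{\alpha}\bigl(u-\con(\alpha)\bigr)\Big/\prod_{\beta}\bigl(u-\con(\beta)\bigr),
\end{equation}
where $\alpha$ and $\beta$ run through the addable and the removable $i$-nodes of $\nu$. Indeed, let $n_D$ count the nodes of $\nu$ on a diagonal $D$. By Lemma~\ref{L:Contents}, the exponent of $u-\con(D)$ is $n_{D-1}+n_{D+1}-2n_D$, plus $1$ on a main diagonal. This number is $1$, $-1$ or $0$ according as $D$ contains an addable node, a removable node, or neither.

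Write $\dot F_{\nu,\alpha}$ for the derivative of $F_{\nu,\res\alpha}$ at $\con(\alpha)$. If a standard tableau $T$ is built by adding $\gamma_k$ to the shape $\nu_{k-1}$, for $k=1,\dots,n$, put $s_T=\prod_k\dot F_{\nu_{k-1},\gamma_k}$. For $a\in\cA_n$ define
\[
\tau(a)=\sum_Ta[T,T]/s_T,
\]
summing over the standard tableaux of all shapes.

\begin{Lemma}\label{L:Trace}
We have $\tau(\cA_n)\subset Z$.
\end{Lemma}

\begin{proof}
For standard tableaux $S,T$ of a shape $\nu$ with $n-1$ nodes, put
\[
\tr(a)[S,T]=\sum_{\alpha\text{ addable}}a[S\alpha,T\alpha]/\dot F_{\nu,\alpha},
\]
where $S\alpha$ has $n$ in the node $\alpha$. Then $\tau=\tr^n$, so it suffices to show that $\tr(\cA_n)\subset\cA_{n-1}$. The map $\tr$ is a map of $\cA_{n-1}$-bimodules. By Proposition~\ref{P:PBW}, the bimodule $\cA_n$ is generated by the elements $y_n^k\one_\bi$ and $y_n^k\psi_{n-1}\one_\bi$.

For these elements $\tr$ is a diagonal matrix. Let $T$ have residues $i_1,\dots,i_{n-1}$ and contents $\con_1,\dots,\con_{n-1}$, and put $F=F_{\nu,i_n}$. By \eqref{E:F}, the $T$-entry of $\tr(y_n^k\one_\bi)$ is the sum of the residues of $u^k/F(u)$. For $y_n^k\psi_{n-1}\one_\bi$ only a bounce keeps $n$ in its node, so we get zero unless $i_{n-1}=i_n$. In that case the entry is the sum of the residues of
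\[
\pm u^k\big/\bigl((u-\con_{n-1})F(u)\bigr).
\]
There is no pole at $\con_{n-1}$, because the node containing $n-1$ is removable.

A sum of residues is the coefficient of $u^{-1}$ in the expansion at infinity. By its definition, $F$ is a quotient of polynomials in $u$ with leading coefficients $\pm1$, whose coefficients are polynomials over $Z$ in $\con_1,\dots,\con_{n-1}$ that depend only on $\bi$. So in both cases $\tr$ is an idempotent times a polynomial in $y_1,\dots,y_{n-1}$.
\end{proof}

\subsection{Interpolation}

The \emph{mirror} construction replaces $\sigma$ by $-\sigma$ and each $\kappa_m$ by $-\kappa_m$. In type $C$ it also exchanges rows and columns in the definitions of $T_\lambda$, $y_\lambda$ and $\trianglelefteq$. Residues, contents and weights are unchanged. We mark mirror objects with a prime.

Lemmas~\ref{L:Module} and~\ref{L:Tri} hold for the mirror, with the same proofs. The mirror order is the reverse of $\trianglelefteq$. In type $A$ this is because $\pos'=-\pos$, and in type $C$ because conjugation reverses dominance. For standard $S$ and $T$, the element $D'_{TS}$ acts as a matrix in $\cA_n$.

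The walls in $\R^\lambda$ for the two constructions correspond, and a standard tableau lies on the same side of corresponding walls. Let $\cH$ be the set of walls for which $T_\lambda$ and $T'_\lambda$ lie on opposite sides.

\begin{Lemma}\label{L:Mirror}
No wall outside $\cH$ meets $\cC_\lambda$ or $\cC'_\lambda$. For a standard $\lambda$-tableau $T$ we have
\[
|T|+|T|'=\#\cH\qquad\text{and}\qquad s_T=\pm y_\lambda(\con)\,y'_\lambda(\con)\prod_{H\in\cH}w_H.
\]
\end{Lemma}

\begin{proof}
In type $A$, genericity shows that the walls through the apex $\pos$ are those of weight $0$ or $\infty$, and these miss the cones. The equation of any other wall takes opposite values at $\pos$ and $\pos'$, so the other walls form $\cH$. Each weight is, up to sign, a power of a linear function of $u$. Hence $\dot F_{\nu_{k-1},\gamma_k}$ is, up to sign, the product of the finite nonzero weights between $\gamma_k$ and the earlier nodes or red strings. This gives the formula for $s_T$.

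In type $C$, a wall lies outside $\cH$ exactly when it involves two nodes of one component, one weakly north-west of the other, or a node and the red string of its own component. These walls miss the cones. Their contribution to $F_{\nu_{k-1},\res\gamma}$, where $\gamma=\gamma_k=(m,r,c)$, is the function $F$ for a single component whose shape is the $r\times c$ rectangle without $\gamma$. The removable nodes of this shape are adjacent to $\gamma$, so they have other residues. By \eqref{E:F}, the contribution is $\pm(u-\con(\gamma))$ times a factor $u-\con(\alpha)$ for each $\alpha\in\{(m,r+1,1),(m,1,c+1)\}$ of residue $\res\gamma$. At $u=\con(\gamma)$ these extra factors are the factors of $y_\lambda(\con)y'_\lambda(\con)$ belonging to $\gamma$.

In both types, each wall in $\cH$ separates $T$ from exactly one of $T_\lambda$ and $T'_\lambda$, and no other wall separates it from either. This gives the formula for the lengths.
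\end{proof}

The following result does the work of the straightening rules.

\begin{Proposition}\label{P:Interpolate}
Suppose that $a\in\tW(X)$ annihilates $V_\mu$ for all $\mu\vartriangleleft\lambda$. Then $a$ acts on $V_\lambda$ as a unique $Z$-linear combination of the $D_{ST}$ with $S,T\in\SStd(\lambda)$.
\end{Proposition}

\begin{proof}
Choose a nonzero entry $a[S,T]$ on $V_\lambda$ with $|S|+|T|$ maximal, and put $r=a[S,T]/D_{ST}[S,T]$. It suffices to show that $r\in Z$. For then, by Lemma~\ref{L:Tri}, subtracting $rD_{ST}$ preserves the hypothesis, removes this entry, and otherwise changes only entries of smaller total length.

\smallskip\noindent\textbf{Step 1.} We reduce to the case where $S$ and $T$ are standard. A reduced path from $T_\lambda$ to $S$ can be prolonged to a reduced path that ends at a standard tableau $\hat S$. In type $A$, follow the ray from the apex $\pos$ through a generic point near $S$. This ray starts in the chamber of $T_\lambda$, because no wall through the apex meets $\cC_\lambda$. In type $C$, translate $S$ far to the left and then spread it out. This crosses only red walls, and it crosses them away from $T_\lambda$, because $S(\gamma)>\kappa_m$ implies $T_\lambda(\gamma)>\kappa_m$.

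Let $A_S$ be the diagram of the new part of the path, and define $A_T$ similarly. Replace $a$ by $A_SaA_T^\star$, and $D_{ST}$ by $A_SD_{ST}A_T^\star$, which is a valid choice of $D_{\hat S\hat T}$. By \eqref{E:Length}, the new element $a$ has no nonzero entry of total length greater than $|\hat S|+|\hat T|$. Moreover, the $(\hat S,\hat T)$-entries of the two new elements are the $(S,T)$-entries of the old ones multiplied by $\wt{S}{\hat S}\wt{\hat T}{T}$. So $r$ is unchanged.

\smallskip\noindent\textbf{Step 2.} Let $S$ and $T$ be standard. We compute $\tau(D'_{TS}a)$, which lies in $Z$ by Lemma~\ref{L:Trace}. The shapes $\mu\vartriangleleft\lambda$ are annihilated by $a$, and the shapes $\mu\not\trianglelefteq\lambda$ by $D'_{TS}$. So only $\lambda$ contributes. By Lemmas~\ref{L:Tri} and~\ref{L:Mirror}, a nonzero entry $D'_{TS}[V,U]$ with $(U,V)\neq(S,T)$ has $|U|+|V|>|S|+|T|$, and then $a[U,V]=0$. Hence
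\[
\tau(D'_{TS}a)=r\,D'_{TS}[T,S]\,D_{ST}[S,T]/s_T.
\]
By Lemma~\ref{L:Tri}, the product of the two entries is
\[
y_\lambda(\con)\,y'_\lambda(\con)\,\wt{T_\lambda}{S}\wt{S}{T'_\lambda}'\wt{T'_\lambda}{T}'\wt{T}{T_\lambda}.
\]
Together, these four paths cross each wall of $\cH$ once in each direction, and they cross no other wall. By Lemma~\ref{L:Mirror} the product is $\pm s_T$. Therefore $r=\pm\tau(D'_{TS}a)\in Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}}\label{SS:End}

We prove the theorem for $\tW(X)$ over $Z$, and it then follows for $\W(X)$ by base change. Neither $D_{ST}$ nor the action of $\tW(X)$ on $V_\lambda$ depends on $L$, provided that $\lambda\in\Par_L$. By construction, $D_{ST}^\star=D_{TS}$, and $D_{ST}$ is homogeneous of degree $\deg S+\deg T$, where $\deg S=\deg D_S+\frac12\deg y_\lambda$.

\smallskip\noindent\textbf{Independence.} By Lemma~\ref{L:Tri},
\begin{equation}\label{E:Minimal}
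\text{a linear combination of the $D_{ST}$ is nonzero on $V_\lambda$ if $\lambda$ is a minimal shape occurring in it.}
\end{equation}

\noindent\textbf{Spanning.} Let $a$ be homogeneous of degree $d$, with fixed top and bottom loadings. Run through $\Par_L$ in an order that refines $\trianglelefteq$. By Proposition~\ref{P:Interpolate}, we can subtract a $Z$-linear combination of the $D_{ST}$ from $a$ to obtain an element $b$ that annihilates $V_\lambda$ for all $\lambda\in\Par_L$. The entries of a homogeneous element are homogeneous, and their degree differs from its degree by a constant that depends only on the two loadings. So, taking homogeneous components, we may assume that $b$ has degree $d$.

We claim that $b=0$ once $L$ is large in terms of $d$. Write $b=\sum_wD(w)f_w$ as in Proposition~\ref{P:PBW}. The degrees of the $f_w$ are bounded independently of $L$. If $b\neq0$, choose $w$ with $f_w\neq0$ such that $D(w)$ has as many crossings as possible.

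Let $\lambda$ consist of $n$ single nodes in distinct affine components. Every $\lambda$-tableau $T$ with type in $X$ is semistandard. By \eqref{E:Length}, the entry $b[wT,T]$ is a nonzero multiple of $f_w$ evaluated at the contents of $T$. For large $L$, we can let these contents range over a grid whose sides are longer than the degree of $f_w$. Then $f_w$ does not vanish on the whole grid, which is a contradiction.

\smallskip\noindent\textbf{Multiplication.} Let $a\in\tW(X)$ and $S,T\in\SStd(\lambda)$. The element $aD_{ST}$ annihilates $V_\mu$ unless $\mu\trianglerighteq\lambda$, so by \eqref{E:Minimal} its expansion involves only such $\mu$. On $V_\lambda$ it acts as $(a\xi_S)\otimes\eta_T$. Hence its terms of shape $\lambda$ are $\sum_Ur_{US}D_{UT}$, where $a\xi_S=\sum_Ur_{US}\xi_U$. These coefficients do not depend on $T$.

\smallskip\noindent\textbf{The cyclotomic quotient.} If $\lambda\notin\Par_\ell$, then $D_{ST}$ passes through the type of $T_\lambda$, which is unsteady by Remark~\ref{R:Normal}(a). Conversely, let $\lambda\in\Par_\ell$ and take $L=\ell$. The cone $\cC_\lambda$ is bounded on the right, so no semistandard $\lambda$-tableau has unsteady type. Thus the unsteady ideal annihilates $V_\lambda$. As $\Par_\ell$ is a lower set, \eqref{E:Minimal} shows that no shape in $\Par_\ell$ occurs in the expansion of an element of this ideal.\qed

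\section{The affine cellular basis in type $A$}

In type $A$, finitely many cells suffice if we let the variables of the affine red strings act as polynomial coefficients. In this section $\tW$ has only the $\ell$ original red strings, and $Z=\Z[t,z_1,\dots,z_\ell]$.

\subsection{Multisegments}

A \emph{multisegment} is a multiset of columns, each labelled by the residue of its top node. Let $\Seg$ be the finite set of pairs $\pi$ consisting of an $\ell$-partition and a multisegment, with $n$ nodes in total.

Fix a generic $M$ more than $2n$ to the right of $X$ and of the red strings, and let $0<\varepsilon\ll\theta\ll1$. If $\pi$ has $k$ columns in its multisegment, we regard it as an $(\ell+k)$-partition. For this we hang these columns, in weakly decreasing order of length, from new red strings at $M+\theta,\dots,M+k\theta$, with variables $\zeta_1,\dots,\zeta_k$. This defines $T_\pi$, $\SStd(\pi)$, $V_\pi$ and the $D_{ST}$.

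The \emph{coarse position} $\bar\pos(\gamma)$ is obtained from $\pos(\gamma)$ by putting $\theta=0$. Write $\pi\leq\pi'$ if some residue preserving bijection $\pi\to\pi'$ weakly increases all coarse positions. This is a partial order, because the residues and coarse positions of the nodes determine $\pi$. Let $\mathfrak S_\pi$ be the group that permutes identical columns and their variables. Then $\widetilde B_\pi=Z[\zeta]^{\mathfrak S_\pi}$ and $B_\pi=R[\zeta]^{\mathfrak S_\pi}$ are polynomial rings in elementary symmetric functions.

A \emph{cluster} is the set of all nodes of the multisegment with a given coarse position and residue. Let $U_\pi$ be the tableau that agrees with $T_\pi$ on the $\ell$-partition and puts the node $\gamma$ in row $r$ of the $j$th column at $\bar\pos(\gamma)-r\varepsilon-j\varepsilon^2$. Let $\bu$ be its type. Let $\Psi=\Psi^\star$ be the reduced diagram from $\bu$ to $\bu$ that reverses each cluster. Put
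\[
p=\prod\bigl(y_\gamma-\con(\delta)\bigr)\qquad\text{and}\qquad\Delta=\prod\bigl(\con(\gamma)-\con(\delta)\bigr).
\]
Both products are over the pairs $\gamma,\delta$ in a common cluster with $U_\pi(\gamma)<U_\pi(\delta)$, and $y_\gamma$ is now the dot at $U_\pi(\gamma)$.

Let $E_{i,r}(q)=\prod\bigl(1-q(y_\gamma+(r-1)t)\bigr)$, where $\gamma$ runs through row $r$ of the columns with top residue $i$. Evaluating at the contents turns $E_{i,r}/E_{i,r+1}$ into $\prod(1-q\zeta_j)$, taken over those of these columns that have length exactly $r$. So the coefficients of these power series in $q$ lift the generators of $\widetilde B_\pi$. We use them to regard each $b\in\widetilde B_\pi$ as a polynomial in the dots of $\bu$. It is symmetric in each cluster, so it commutes with $\Psi$.

The loading $\bu$ lies to the left of the new red strings. So, for $T\in\SStd(\pi)$, Remark~\ref{R:Normal}(c) shows that $pD_{U_\pi}^\star D_T$ is a polynomial in $\zeta$ with coefficients in $\one_\bu\tW$. Let $G_T$ be its constant term, and put
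\[
C^b_{ST}=G_S^\star\,b\,\Psi\,G_T.
\]

\begin{Theorem}\label{T:Affine}
In type $A^{(1)}_e$, the $C^b_{ST}$, for $\pi\in\Seg$, $S,T\in\SStd(\pi)$ and $b$ in a homogeneous basis of $B_\pi$, form a homogeneous affine cellular basis of $\W(X)$ with respect to the finite poset $(\Seg,\leq)$. If the multisegment of $\pi$ is empty then $C^1_{ST}=D_{ST}$, and the other cells span the unsteady ideal.
\end{Theorem}

\subsection{Proof of affine cellularity}

\begin{Lemma}\label{L:Thick}
Let $\pi\in\Seg$.
\begin{enumerate}
\item The idempotent $\one_\bu$ annihilates $V_{\pi'}$ unless $\pi'\geq\pi$. On $V_\pi$, the element $\Psi$ has rank one, and $b\Psi$ acts as $\Psi$ times the scalar $b$.
\item On $V_\pi$ we have $\one_\pi=\pm D_{U_\pi}\,p\Psi p\,D_{U_\pi}^\star$.
\item If $a\in\tW(X)$ annihilates $V_{\pi'}$ for all $\pi'<\pi$, then it acts on $V_\pi$ as a $Z[\zeta]$-linear combination of the $D_{ST}$.
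\end{enumerate}
\end{Lemma}

\begin{proof}
(a). The first claim is proved as in Lemma~\ref{L:Tri}. The same argument shows that the semistandard $\pi$-tableaux of type $\bu$ are those obtained from $U_\pi$ by permuting each cluster. On them $\Psi$ is the longest Demazure operator of each cluster. So it has rank one and all of its entries are $\pm\Delta^{-1}$. The claim about $b$ holds by construction.

(b). The polynomial $p$ takes the value $\Delta$ at $U_\pi$ and vanishes at the other tableaux of type $\bu$. So $p\Psi p$ is $\pm\Delta$ times the projection onto $v_{U_\pi}$. It remains to show that the weights of the walls separating $T_\pi$ from $U_\pi$ have product $\pm\Delta^{-1}$.

Each such wall involves two columns $j'<j$ with the same top residue. Let $h$ be the length of column $j$, which is at most the length of column $j'$. There are $h$ solid walls, one for each row. There are $h-1$ ghost walls, between row $r+1$ of column $j$ and row $r$ of column $j'$. Finally, there is one red wall, between the top of column $j$ and the red string of column $j'$. The product of their weights is
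\[
\pm(\zeta_j-\zeta_{j'})^{-2h+(h-1)+1}=\pm(\zeta_j-\zeta_{j'})^{-h},
\]
which is the inverse of the contribution of these two columns to $\Delta$.

(c). Let $\mu\vartriangleleft\pi$ be an $(\ell+k)$-partition. No node of $\mu$ lies beyond $M+k\theta$, so its last $k$ components are columns or empty. Thus $\mu$ defines an element $\pi'\leq\pi$ of $\Seg$, and for $\tW(X)$ the module $V_\mu$ is $V_{\pi'}$ with renamed variables.

If $\pi'=\pi$, then $\mu$ rearranges the columns of $\pi$. Since $\pi$ has its longest columns on the left, this cannot lower the sum of the positions, contrary to $\mu\vartriangleleft\pi$. So $\pi'<\pi$, and $a$ annihilates $V_\mu$. Now apply Proposition~\ref{P:Interpolate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Affine}]
Let $N$ be the free graded $Z[\zeta]$-module spanned by the matrices of the $D_{ST}$ on $V_\pi$. By (a) and (c) of Lemma~\ref{L:Thick}, every element of $\tW(X)$ that factors through $\one_\bu$ acts as an element of $N$. By (b), on $V_\pi$ we have
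\[
D_{ST}=\pm(pD_{U_\pi}^\star D_S)^\star\,\Psi\,(pD_{U_\pi}^\star D_T).
\]
Expanding in powers of $\zeta$ gives $D_{ST}\equiv\pm C^1_{ST}$ modulo $\sum_j\zeta_jN$. By the graded Nakayama lemma, the $C^1_{ST}$ are also a basis of $N$.

Suppose that $a\in\tW(X)$ annihilates $V_{\pi'}$ for all $\pi'<\pi$. Then it acts on $V_\pi$ as $\sum r_{ST}C^1_{ST}$, for unique $r_{ST}\in Z[\zeta]$. The group $\mathfrak S_\pi$ acts semilinearly on the part of $V_\pi$ with types in $X$, and this action commutes with $a$ and with the $C^1_{ST}$. Hence $r_{ST}\in\widetilde B_\pi$, and $a-\sum C^{r_{ST}}_{ST}$ annihilates $V_\pi$.

The argument of Section~\ref{SS:End} now applies, with this statement in place of Proposition~\ref{P:Interpolate} and Lemma~\ref{L:Thick}(a) in place of Lemma~\ref{L:Tri}. No bound on degrees is needed for spanning. Indeed, when $\pi$ consists of $n$ columns of length one, its contents are independent variables, so a nonzero $f_w$ does not vanish on them. Finally, $\bu$ is unsteady if the multisegment is not empty, and the remaining $\pi$ form the lower set $\Par_\ell$.
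\end{proof}

\section{Table of notation and central concepts}

\begin{center}
\begin{tabular}{lll}
\toprule
Name & Symbol & Section\\
\midrule
The algebra, its deformation, its cyclotomic quotient & $\W(X)$, $\tW(X)$, $\Wc(X)$ & 2.3\\
Content and position of a node & $\con(\gamma)$, $\pos(\gamma)$ & 3.1\\
Semistandard cone, base tableau, dotted idempotent & $\cC_\lambda$, $T_\lambda$, $y_\lambda\one_\lambda$ & 3.1\\
Cellular basis elements & $D_{ST}$ & 3.2\\
Seminormal module and matrix entries & $V_\lambda$, $a[S,T]$ & 4.1\\
Length of a tableau, weight of a path & $|T|$, $\wt{T}{S}$ & 4.2\\
The trace and its denominators & $\tau$, $s_T$ & 4.3\\
Mirror elements, separating walls & $D'_{ST}$, $\cH$ & 4.4\\
Finite poset and affine cellular basis in type $A$ & $\Seg$, $C^b_{ST}$ & 5.1\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
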